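\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ca}{{}^{\omega}2}
\newcommand{\con}{2^{\aleph_0}}
\newcommand{\rs}{\mathbin{\restriction}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title[Covering a function on a non-meager cube]{Covering a function of $n$
variables by continuous functions on a non-meager cube -- the exact size of
the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $n\geq 1$ it is consistent, relative to ZFC, that
$\con=\aleph_{n+1}$ and every $f:\R^n\to\R$ is covered by $n!$ continuous
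functions on the one-to-one $n$-tuples from some non-meager set. Every larger
value of the continuum is also possible, and no smaller value is.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a real function of $n$ real variables. Can we find a large set
$A\subseteq\R$ such that, on the cube $A^n$, the function $f$ is pieced
together from finitely many continuous functions? How big must the continuum
be for this to hold for all $f$? For $n=1$, Abraham, Rubin and Shelah
\cite{ARSh} obtained a model in which an uncountable $A$ always exists. Shelah
\cite{Sh1} obtained one, with $\con=\aleph_2$, in which $A$ can be taken
non-meager, and asked about non-meager sets for $n\geq2$. Rabus and Shelah
\cite{RaSh} treated $n=2$, with two continuous functions, an uncountable set
$A$, and $\con=\aleph_4$. They suggested that $\aleph_3$ or $\aleph_2$ might
be attainable. Related square bracket relations for pairs, with
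$\con=\aleph_6$, are the subject of the recent paper \cite{Sh3}.

Here we determine, for every $n$, the values of the continuum that allow a
positive answer with $A$ non-meager. The function $1/(x-y)$ shows that the
diagonal has to be left out, so we work on the set $D_n(A)$ of one-to-one
$n$-tuples from $A$. We say that $f$ is \emph{covered on $D_n(A)$} by
$f_1,\dots,f_m:D_n(A)\to\R$ if
$f(\bar x)\in\{f_1(\bar x),\dots,f_m(\bar x)\}$ for all $\bar x\in D_n(A)$.

\begin{thm}\label{main}
Assume GCH, and let $\lambda\geq\aleph_2$ be a cardinal of uncountable
cofinality. There is a forcing notion $\PP$, preserving cardinals and
cofinalities, which forces $\con=\lambda$ together with the following. If
$n\geq1$ and $\aleph_{n+1}\leq\lambda$, then for every $f:\R^n\to\R$ there is
a set $A\subseteq\R$, non-meager in every interval, such that $f$ is covered on
$D_n(A)$ by $n!$ continuous functions.
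\end{thm}

Both $\aleph_{n+1}$ and $n!$ are best possible.

\begin{thm}\label{lower}
Let $n\geq1$.
\begin{enumerate}
\item If $\con\leq\aleph_n$, then some $f:\R^n\to\R$ is not covered by
finitely many Borel functions on $D_n(A)$ for any non-meager $A$.
\item If $\con<\aleph_n$, then some $f:\R^n\to\R$ is not covered by finitely
many continuous functions on $D_n(A)$ for any uncountable $A$.
\item Some $f:\R^n\to\R$ is not covered by fewer than $n!$ continuous
functions on $D_n(A)$ for any uncountable $A$.
\end{enumerate}
\end{thm}

In particular, the conclusion of \cite{RaSh} is consistent with
$\con=\aleph_3$, even for non-meager sets, and for such sets $\aleph_3$ cannot
be lowered.

Section 2 constructs a system of models from GCH alone. Section 3 defines the
forcing. A condition is an open subset of a Polish space of possible values
for countably many reals, and the space of a stronger condition must project
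openly onto that of a weaker one. This requirement takes the place of the
guessing principle and the Knaster argument of \cite{RaSh}. Theorems
\ref{main} and \ref{lower} are proved in Sections 4 and 5.

\begin{remark}
(1) If $A$ is only required to be uncountable, our theorems show that the
least possible continuum is $\aleph_n$ or $\aleph_{n+1}$. We do not decide
between these two values for $n\geq2$.

\noindent (2) From \cite{RaSh} we take the ideas of thinning systems of models
by a countably closed forcing and of deciding names along a binary tree of
conditions. Section 2 is an $n$-dimensional relative of the ``witness'' used
there, and is close to the $\Delta$-systems of \cite{LH}. Iterations with
restricted memory appear in \cite{Sh2}, and the use of countable conditions to
keep sets almost disjoint goes back to \cite{Ba}. The technique of inverse
systems of open maps is as in \cite{Shc}. Lemma \ref{kur} is a form of
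Kuratowski's theorem \cite{Ku}, which is put to a similar use in \cite{RT}.
Theorem \ref{lower}(3) is Sierpi\'nski's example.
\end{remark}

\subsection{Notation}
For descriptive set theory we refer to \cite{Ke}.
\begin{itemize}
\item $[k]=\{1,\dots,k\}$. If $\bar s$ is a $k$-tuple and $u\subseteq[k]$,
then $\bar s_u$ is the subsequence of $\bar s$ with indices in $u$.
\item $\NN={}^\omega\omega$. For a tuple $\bar y$ from $\Ca$, $\bar y|m$ is
obtained by cutting each entry to length $m$. For a tuple $\bar s$ from
${}^m2$, $[\bar s]=\{\bar y:\bar y|m=\bar s\}$.
\item In forcing, $q'\leq q$ means that $q'$ is stronger. Polish spaces, Borel
sets and continuous maps are reinterpreted in extensions as usual.
\item An \emph{open map} is continuous and open. Open maps, and open
surjections, are preserved by pullback along continuous maps. The limit of a
countable continuous inverse chain of open surjections projects openly onto
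each term. Every non-empty Polish space is the image of $\NN$ under an open
map.
\end{itemize}

\section{Systems of Models}

In this section we assume GCH and fix $n\geq1$, a set $T$ of more than
$\aleph_n$ ordinals, and a parameter $a$. Let $\chi$ be a large regular
cardinal and let $\HH=(H(\chi),\in,<^*)$, where $<^*$ is a well-ordering.

\begin{definition}
Choose $M_n,\delta_n,M_{n-1},\pi_n,M_{n-2},\pi_{n-1},\dots,M_1,\pi_2$, in this
order, so that:
\begin{enumerate}
\item $M_k$ is an $L_{\aleph_k,\aleph_k}$-elementary submodel of $\HH$ of size
$\aleph_k$, having as elements $a$, $T$ and all the objects chosen before it;
\item $\delta_n\in T\setminus M_n$;
\item $\pi_k:M_{k-1}\to M_k$ is an elementary embedding which is the identity
on $M_{k-1}\cap M_k$.
\end{enumerate}
For $x\in H(\chi)$ and $u\subseteq[n]$ put
\[\supp(x)=\{k\in[n]:x\notin M_k\},\qquad N_u=\{x:\supp(x)\subseteq u\}.\]
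\end{definition}

The models exist by GCH. The map $\pi_k$ exists because the type of an
enumeration of $M_{k-1}$ over $M_{k-1}\cap M_k$ is expressed by one
$L_{\aleph_k,\aleph_k}$ formula. Each $N_u$ is an elementary submodel of $\HH$
closed under countable sequences. Also $a\in N_\emptyset$ and
$N_{[n]}=H(\chi)$.

\begin{lemma}\label{shift}
Let $2\leq k\leq n$ and $x\in M_{k-1}$.
\begin{enumerate}
\item $\supp(\pi_kx)$ is $\supp(x)$ with $k$, if it occurs, replaced by $k-1$.
\item If $2\leq j\leq k-2$ and $x\in M_{j-1}$, then $\pi_j\pi_kx=\pi_k\pi_jx$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x\in M_k$, then $\pi_kx=x$. Otherwise
$\pi_kx\in M_k\setminus M_{k-1}$, since $\pi_k$ is one-to-one and fixes
$M_{k-1}\cap M_k$ pointwise. For the other indices $j$ we have
$x\in M_j\Leftrightarrow\pi_kx\in M_j$. For $j>k$ this holds because
$\pi_k(M_j)=M_j$, and for $j<k-1$ because $\pi_k\in M_j$.

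(2) The function $\pi_k$ belongs to $M_{j-1}\cap M_j$, so it is fixed by
$\pi_j$.
\end{proof}

Applying $\pi_k$ to $x$ is called a \emph{move} if $k\in\supp(x)$ and
$k-1\notin\supp(x)$. Two different moves available at $x$ have indices at
least two apart, so they commute. Hence all maximal sequences of moves from $x$
end at the same element $\hat x$. It has support $[k]$, where $k=|\supp(x)|$.
We call an element with support $[k]$ \emph{normal of arity $k$}.

For $u\subseteq[n]$, compose maps $\pi_k$ along a sequence of moves that turns
$u$ into $[|u|]$. This gives an elementary embedding
$\theta_u:N_u\to N_{[|u|]}$ which is the identity on $N_\emptyset$. For
$x\in N_u$ we have $\widehat{\theta_ux}=\hat x$, and $\supp(\theta_ux)$ is the
image of $\supp(x)$ under the increasing map of $u$ onto $[|u|]$. In particular
$\hat x=\theta_{\supp(x)}x$, so $x$ is determined by $\hat x$ and $\supp(x)$.

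Put $\delta_{k-1}=\pi_k\delta_k$. Then $\delta_k\in T$,
$\supp(\delta_k)=\{k\}$ and $\hat\delta_k=\delta_1$.

\begin{lemma}\label{copy}
Let $C\prec\HH$ be countable and contain all the $M_k$ and $\pi_k$. There is a
one-to-one function $J$, defined on the pairs $(c,\bar\xi)$ where $c\in C$ is
normal and $\bar\xi$ is an increasing tuple from $\omega_1$ whose length is the
arity of $c$, such that $J(c,\langle\rangle)=c$ and, for every increasing
$n$-tuple $\bar\xi$, the map
\[e_{\bar\xi}(x)=J(\hat x,\bar\xi_{\supp(x)})\]
is an elementary embedding of $C$ into $\HH$.
\end{lemma}

\begin{proof}
Choose an increasing chain of countable $C_\xi\prec\HH$ ($\xi<\omega_1$) with
$C_0=C$, and elementary embeddings $\sigma_\xi:C_\xi\to M_1$ which are the
identity on $C_\xi\cap M_1$, with $\sigma_\xi\in C_{\xi+1}$. The map
$\sigma_\xi$ fixes $M_j$ for $j\geq2$ and $\pi_j$ for $j\geq3$. Thus
$\supp(\sigma_\xi x)=\supp(x)\setminus\{1\}$, and $\sigma_\xi$ commutes with
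$\pi_j$ for $j\geq3$. As in Lemma \ref{shift}, if $1\in\supp(x)$ then
$\sigma_\xi x\notin C_\xi$.

For normal $c\in C_\xi$ of positive arity let
$S_\xi(c)=\widehat{\sigma_\xi c}$. This lowers the arity by one and is
one-to-one. Its values lie in $C_{\xi+1}\setminus C_\xi$, because every $C_\zeta$ is
closed under the $\pi_j$ and their inverses. Define
\[J(c,\langle\xi_1,\dots,\xi_k\rangle)=S_{\xi_k}\cdots S_{\xi_1}(c).\]
The value lies in $C_0$ if $k=0$, and in $C_{\xi_k+1}\setminus C_{\xi_k}$
otherwise. So we can recover $\xi_k$ from it and undo $S_{\xi_k}$. Repeating
this shows that $J$ is one-to-one.

Let $\rho^k_\xi=\sigma_\xi\pi_2\cdots\pi_k$, with $\rho^1_\xi=\sigma_\xi$. It
maps $C_\xi\cap N_{\{k,\dots,n\}}$ elementarily into
$C_{\xi+1}\cap N_{\{k+1,\dots,n\}}$, and it fixes $x$ if $k\notin\supp(x)$.
Suppose $k\in\supp(x)$. Then $x'=\pi_2\cdots\pi_kx$ is reached from $x$ by
moves, and $1\in\supp(x')$. The remaining moves from $x'$ to $\hat x$ have
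indices at least $3$, so they commute with $\sigma_\xi$. Hence
$\widehat{\rho^k_\xi x}=S_\xi(\hat x)$. It follows that
$e_{\bar\xi}=\rho^n_{\xi_n}\cdots\rho^1_{\xi_1}$ on $C$, and this map is
elementary.
\end{proof}

\section{The Forcing}

We begin with countable systems of conditional equations. The forcing
conditions will be open sets of solutions.

Let $\Lambda$ be a set, whose elements we call \emph{sites}. A site $i$ has a
\emph{main variable} $(i,*)$, with values in $\NN$, and \emph{switches}
$(i,\eta)$ for $\eta<\omega_1$, with the two values on and off. For a set $q$
of variables, $\dom(q)$ is the set of its sites,
$q(i)=\{\eta<\omega_1:(i,\eta)\in q\}$, and $q\rs Y$ is the set of its
variables with sites in $Y$. Valuations of $q$ carry the product topology.

\begin{definition}\label{frame}
Suppose each site $i$ has \emph{data}
$\langle p^i_v,\Psi^i_v:v\in[\omega_1]^{<\omega}\rangle$, where $p^i_v$ is a
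countable set of variables and $\Psi^i_v$ is a continuous map from $\NN$ to the
valuations of $p^i_v$.

A countable set $q$ of variables is a \emph{pattern} if for every
$i\in\dom(q)$ we have $(i,*)\in q$ and $p^i_v\subseteq q$ for all finite
$v\subseteq q(i)$. Its space $X_q$ consists of the valuations $z$ of $q$ that
satisfy the following \emph{constraint} at each $i\in\dom(q)$:
\begin{quote}
if $v\subseteq q(i)$ is finite and $z(i,\eta)$ is on for all $\eta\in v$, then
$z\rs p^i_v=\Psi^i_v(z(i,*))$.
\end{quote}
We call $\Lambda$, with its data, a \emph{frame} if:
\begin{enumerate}
\item[(a)] the relation ``$j\in\dom(p^i_v)$ for some $v$'' is well-founded;
\item[(b)] $p^i_v$ is a pattern, $\Psi^i_v$ is an open map into $X_{p^i_v}$,
and $\Psi^i_\emptyset$ is onto $X_{p^i_\emptyset}$;
\item[(c)] if $v\subseteq v'$, then $p^i_v\subseteq p^i_{v'}$ and
$\Psi^i_v(g)=\Psi^i_{v'}(g)\rs p^i_v$ for all $g\in\NN$.
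\end{enumerate}
\end{definition}

Fix a frame. The constraints are closed, so each $X_q$ is a zero-dimensional
Polish space. If $q\subseteq q'$ are patterns, restriction maps $X_{q'}$ into
$X_q$. We write $q'\leq q$ if this map is open. We say that $q$ is a
\emph{part} of $q'$ if $q=q'\rs\dom(q)$. A set $Y$ of sites is
\emph{hereditary} if $\dom(p^i_v)\subseteq Y$ for all $i\in Y$ and all $v$.
In that case $q\rs Y$ is a part of $q$ for every pattern $q$.

\begin{lemma}\label{patterns}
Let $q\subseteq q'$ be patterns.
\begin{enumerate}
\item Restriction maps $X_{q'}$ onto $X_q$.
\item If $q$ is a part of $q'$, then $q'\leq q$.
\item If $p\subseteq q$ is a pattern and $q'\leq p$, then $q\leq p$.
\item If $Y$ is hereditary, and $z\in X_q$ and $z'\in X_{q'\rs Y}$ agree on
$q\rs Y$, then they have a common extension in $X_{q'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $z\in X_q$, turn off all switches in $q'\setminus q$. The constraints
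at the sites of $q$ then hold. Treat the other sites by recursion along (a).
When we reach $i$, the values on $p^i_\emptyset$ form a point of
$X_{p^i_\emptyset}$, so by (b) we can choose a suitable value for $(i,*)$.

(2) Add the sites of $q'$ outside $\dom(q)$ one at a time, in a well-ordering
compatible with (a). Limit stages give inverse limits, so we may assume that
one site $i$ is added. A basic open subset of $X_{q'}$ is given by open sets
$U\subseteq X_q$ and $O\subseteq\NN$ and by prescribing finitely many switches
of $i$. Let $v$ index those prescribed to be on. By (c), and since all other
switches can be turned off, the image of this basic set is the open set
$\{z\in U:z\rs p^i_v\in\Psi^i_v[O]\}$.

(3) By (1), an open subset of $X_q$ has the same image in $X_p$ as its preimage
in $X_{q'}$.

(4) The set $q\cup(q'\rs Y)$ is a pattern, and $z\cup z'$ lies in its space.
Apply (1).
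\end{proof}

Call a pattern $q$ \emph{good} if $q\leq p^i_v$ whenever $i\in\dom(q)$ and
$v\subseteq q(i)$ is finite.

\begin{lemma}\label{good}
\begin{enumerate}
\item Parts of good patterns are good, and a pattern which is a union of good
parts is good. If $q'\leq q$ and $Y$ is hereditary, then
$q'\rs Y\leq q\rs Y$.
\item Let $q,q'$ be good, let $p$ be a part of $q$, and suppose $q'\leq p$ and
$\dom(q)\cap\dom(q')=\dom(p)$. Then $q\cup q'$ is good, $q\cup q'\leq q,q'$,
and $X_{q\cup q'}$ is the fibre product of $X_q$ and $X_{q'}$ over $X_p$.
\item The union of a sequence $q_0\geq q_1\geq\cdots$ of good patterns is good
and is $\leq q_l$ for all $l$. Its space is the inverse limit of the $X_{q_l}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clause (1) follows from Lemma \ref{patterns}(2),(3). In (2), each site has in
$q\cup q'$ the same switches as in one of $q,q'$. So the union is a pattern
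whose constraints are those of $q$ and $q'$, and its space is the fibre
product. Both projections are pullbacks of open surjections. In (3), every
finite set of switches occurs in some $q_l$, so the union is a pattern and its
space is the inverse limit. In both cases goodness follows from the
transitivity of $\leq$.
\end{proof}

From now on assume the hypotheses of Theorem \ref{main}. We make $\lambda$ into
a frame. A \emph{candidate} is a sequence
$\langle p_v,\Psi_v:v\in[\omega_1]^{<\omega}\rangle$ of the form described in
Definition \ref{frame}, whose sites form a bounded subset of $\lambda$. It is
\emph{trivial} if all $p_v$ are empty. By GCH we can list the candidates in
order type $\lambda$ so that each occurs $\lambda$ times. By recursion on
$i<\lambda$, give the site $i$ the $i$th candidate if its sites lie below $i$
and it satisfies (b) and (c). Otherwise give $i$ the trivial data. Let $T$ be
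the set of sites with trivial data. Then $|T|=\lambda$.

\begin{definition}
$\PP$ consists of the pairs $(q,U)$, where $q$ is a good pattern over $\lambda$
and $U\subseteq X_q$ is open and non-empty. We put $(q',U')\leq(q,U)$ if
$q'\leq q$ and restriction maps $U'$ into $U$.
\end{definition}

Let $G\subseteq\PP$ be generic, and write $q\in G$ for $(q,X_q)\in G$. Since
restriction maps are open, for $q\in G$ the filter $\{U:(q,U)\in G\}$
determines a point of $X_q$ which is Cohen generic over $V$. These points
cohere to a single valuation $z_G$. By Lemma \ref{good}(2), $z_G(\alpha,*)$ is
defined for every $\alpha\in T$. Let $r_\alpha\in\Ca$ be this sequence reduced
modulo $2$.

We say that $q$ \emph{reads} a dense open set $\mathcal D\subseteq\PP$ if
$\bigcup\{U:(q,U)\in\mathcal D\}$ is dense in $X_q$. Every good $q'\leq q$ then
reads $\mathcal D$ too.

\begin{lemma}\label{read}
Given dense open sets $\mathcal D_k$ $(k<\omega)$ and a good $q$, some good
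$q'\leq q$ reads all of them.
\end{lemma}

\begin{proof}
By bookkeeping, build good patterns $q=q_0\geq q_1\geq\cdots$ such that for all
$k,l$ and every non-empty basic open $U\subseteq X_{q_l}$, some
$(q_{l'},U')\in\mathcal D_k$ extends $(q_l,U)$. The union is as required, by
Lemma \ref{good}(3).
\end{proof}

If $\dot x$ names a point of $\R^d$, we say that $q$ \emph{reads $\dot x$} if,
for each $k\geq1$, it reads the set of conditions that force $\dot x$ into some
particular rational ball of radius at most $1/k$. In that case there is a
continuous function $F$ on a dense $G_\delta$ subset of $X_q$ such that
$(q,X_q)$ forces $\dot x=F(z_G\rs q)$.

\begin{lemma}
$\PP$ preserves cardinals and cofinalities and forces $\con=\lambda$.
\end{lemma}

\begin{proof}
Each $X_q$ is second countable. So by Lemma \ref{read} every countable set of
ordinals in $V[G]$ is covered by a countable set from $V$.

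Next we check the $\aleph_2$-chain condition. Let $\mathcal A$ be a maximal
antichain. Take a countably closed $M\prec\HH$ of size $\aleph_1$ containing
$\mathcal A$ and the frame. Then $M\cap\lambda$ is hereditary. Let
$(q,U)\in\mathcal A$, let $p=q\rs M$, and let $U_0$ be the image of $U$ in
$X_p$. The condition $(p,U_0)$ lies in $M$. So some $(q',U')\in M$ extends both
it and a member of $\mathcal A\cap M$. By Lemma \ref{good}(2), $(q',U')$ is
compatible with $(q,U)$. Hence $(q,U)\in M$, and $|\mathcal A|\leq\aleph_1$.

Every real of $V[G]$ is of the form $F(z_G\rs q)$ with $F$ Borel and coded in
$V$, so $\con\leq(\lambda^{\aleph_0})^V=\lambda$. Every subset of $T$ is
hereditary, so any two of the $r_\alpha$ are mutually Cohen generic. Thus
$\con\geq\lambda$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $n\geq 1$ with $\aleph_{n+1}\leq\lambda$, a condition $(q_*,U_*)$, and a
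name $\dot f$ for a function from $(\Ca)^n$ to $\R^d$. We shall find an
extension of $(q_*,U_*)$ which forces:
\begin{enumerate}
\item[$(\ast)$] there are a set $A\subseteq\Ca$, non-meager in every non-empty
open set, a well-ordering of $A$, and a continuous $F:D_n(A)\to\R^d$ which
agrees with $f$ on all increasing tuples.
\end{enumerate}
This suffices. The irrationals are homeomorphic to a co-countable subset of
$\Ca$, so $(\ast)$ transfers to $\R$. Given a real-valued $h$, apply $(\ast)$
to $f(\bar x)=\langle h(\bar x\circ\sigma):\sigma\in S_n\rangle$, obtaining
$F=\langle F_\sigma:\sigma\in S_n\rangle$. The $n!$ continuous functions
$\bar x\mapsto F_\sigma(\bar x\circ\sigma^{-1})$ cover $h$ on $D_n(A)$.

Apply Section 2 to the set $T$ of trivial sites, with a parameter $a$ that
codes the frame, $q_*$ and $\dot f$. Let $\dot x$ be the canonical name for
$\dot f(\dot r_{\delta_1},\dots,\dot r_{\delta_n})$. The sets
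$\lambda\cap N_u$ are hereditary, since $\omega_1\subseteq N_u$.

Suppose that $e$ is an elementary embedding of some $B\prec\HH$ into $\HH$
which fixes the frame. It acts on the patterns in $B$ by renaming each site $i$
to $e(i)$. It acts in the same way on their spaces and on the associated open
sets, $G_\delta$ sets and continuous maps in $B$, since these are determined by
countably many countable objects. In particular it carries $(p^i_v,\Psi^i_v)$
to $(p^{e(i)}_v,\Psi^{e(i)}_v)$ whenever $i,v\in B$.

We first read $\dot x$ along a binary tree, using auxiliary frames. For a set
$L$, let $\Lambda(L)$ consist of the pairs $(c,\bar s)$, where $c<\lambda$ is
normal of some arity $k\leq n$ and $\bar s\in D_k(L)$. We identify
$(c,\langle\rangle)$ with $c$. For $\bar s\in D_k(L)$ define a one-to-one map
\[\iota_{\bar s}:\lambda\cap N_{[k]}\to\Lambda(L),\qquad
\iota_{\bar s}(i)=(\hat\imath,\bar s_{\supp(i)}).\]
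Give $(c,\bar s)$ the image under $\iota_{\bar s}$ of the data at $c$. If $i$
has support $u\subseteq[k]$, then $\theta_u$ carries the data at $i$ to the
data at $\hat\imath$, and $\iota_{\bar s}=\iota_{\bar s_u}\circ\theta_u$ on
$\lambda\cap N_u$. So $\iota_{\bar s}$ carries the data at every $i$ to the
data at $\iota_{\bar s}(i)$. Thus $\Lambda(L)$ is covered by the hereditary sets
$\ran(\iota_{\bar s})$, each a copy of a hereditary subset of $\lambda$, and so
it is a frame.

Let $\phi:L'\to L$, with $L'$ finite, and let $P$ be a good pattern over
$\Lambda(L)$. Let $\phi^*P$ consist of the variables $((c,\bar s),\nu)$ over
$\Lambda(L')$ such that $\phi\circ\bar s$ is one-to-one and
$((c,\phi\circ\bar s),\nu)\in P$. This is a union of parts which are copies of
parts of $P$, so it is good. The operation $\phi^*$ respects composition and
inclusion. If $\phi$ is one-to-one, it also respects $\leq$, by Lemma
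\ref{good}(1). We write $\phi_m$ for the map cutting sequences to length $m$,
whatever its domain.

\begin{lemma}\label{tree}
There are good patterns $P_m$ over $\Lambda({}^m2)$, for $m<\omega$, such that:
\begin{enumerate}
\item $P_0$ consists of $q_*$ and the main variable of the site
$(\delta_1,\langle\emptyset\rangle)$;
\item $P_{m+1}\leq\phi_m^*P_m$;
\item $\iota_{\bar s}^{-1}[P_m]$ reads $\dot x$ whenever $m\geq1$ and
$\bar s\in D_n({}^m2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $P=\phi_m^*P_m$ and go through the finitely many
$\bar s\in D_n({}^{m+1}2)$. The map $\iota_{\bar s}$ is defined on all of
$\lambda$. Choose a good $q\leq\iota_{\bar s}^{-1}[P]$ which reads $\dot x$,
and replace $P$ by $P\cup\iota_{\bar s}[q]$. By Lemma \ref{good}(2) this is a
good extension of $P$. By Lemma \ref{good}(1) the earlier readings are
preserved.
\end{proof}

For finite $L\subseteq\Ca$, let $Q_L=\bigcup_m\phi_m^*P_m$, a set of variables
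over $\Lambda(L)$. Once $\phi_m$ is one-to-one on $L$, the terms of this union
are $\leq$-decreasing. So $Q_L$ is good. If $L'\subseteq L$, then
$Q_{L'}=Q_L\rs\Lambda(L')$. Also $Q_\emptyset\leq q_*$.

Let $1\leq k\leq n$. For $\bar s\in D_k({}^m2)$ put
$q_{\bar s}=\iota_{\bar s}^{-1}[P_m]$. For $\bar y\in D_k(\Ca)$, let
$m(\bar y)$ be the least $m\geq1$ with $\bar y|m$ one-to-one, and put
\[q_{\bar y}=\bigcup_{m\geq m(\bar y)}q_{\bar y|m}
=\iota_{\bar y}^{-1}[Q_{\ran(\bar y)}].\]
Thus $q_{\bar y}\leq q_{\bar y|m}$ for $m\geq m(\bar y)$.

Our next goal is to choose solutions of all the $Q_L$ from a single parameter,
continuously in the labels. We need a selection lemma.

\begin{lemma}\label{select}
Let $\tau:E\to E'$ be an open surjection between zero-dimensional Polish
spaces. There is an open map $\Phi:E'\times\NN\to E$ with $\tau\Phi(e,t)=e$.
\end{lemma}

\begin{proof}
Fix a complete metric on $E$ and countable clopen partitions
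$\mathcal U_0=\{E\},\mathcal U_1,\dots$, each refining the previous one, with
mesh tending to $0$. For $U\in\mathcal U_m$, the open set $\tau[U]$ is covered
by the open sets $\tau[U']$, where $U'\in\mathcal U_{m+1}$ and $U'\subseteq U$.
So there is a locally constant function on $\tau[U]$ which selects for each $e$
such a $U'$ with $e\in\tau[U']$. Altering it on basic clopen sets, we get
locally constant selectors $d_{U,j}$ ($j<\omega$) such that at each $e$ every
admissible $U'$ is selected by one of them.

Given $(e,t)$, put $U_0=E$ and $U_{m+1}=d_{U_m,t(m)}(e)$, and let $\Phi(e,t)$
be the point of $\bigcap_mU_m$. It is a limit of points of $\tau^{-1}(e)$, so
$\tau\Phi(e,t)=e$. Each $U_m$ is locally constant in $(e,t)$, so $\Phi$ is
continuous. If $O\subseteq E'$ is open and $U_0,\dots,U_m$ are constant on
$O\times\{t':t'\rs m=t\rs m\}$, then $\Phi$ maps this set onto
$U_m\cap\tau^{-1}[O]$. So $\Phi$ is open.
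\end{proof}

\begin{lemma}\label{param}
There are open maps $\psi_L:\NN\to X_{Q_L}$, for finite $L\subseteq\Ca$, and a
continuous map $g\mapsto H_g$ from $\NN$ to the homeomorphism group of $\Ca$,
such that:
\begin{enumerate}
\item $\psi_\emptyset$ is onto, and $\psi_{L'}(g)=\psi_L(g)\rs Q_{L'}$ for
$L'\subseteq L$;
\item the value of $\psi_{\{y\}}(g)$ at the main variable of
$(\delta_1,\langle y\rangle)$, reduced modulo $2$, is $H_g(y)$;
\item for $\bar s\in D_n({}^m2)$ and $\bar y\in[\bar s]$, let
$\zeta_{\bar s}(g,\bar y)\in X_{q_{\bar s}}$ be obtained by pulling
$\psi_{\ran(\bar y)}(g)$ back along $\iota_{\bar y}$ and restricting to
$q_{\bar s}$; then $\zeta_{\bar s}$ is continuous on $\NN\times[\bar s]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\leq k\leq n$ let
\[E_k=\{(\bar y,z):\bar y\in D_k(\Ca),\ z\in X_{q_{\bar y}}\}.\]
A basic open set is given by some $\bar s\in D_k({}^m2)$ and an open
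$U\subseteq X_{q_{\bar s}}$. It consists of the $(\bar y,z)$ with
$\bar y\in[\bar s]$ and $z\rs q_{\bar s}\in U$. The set $D_k(\Ca)$ is a disjoint
union of countably many clopen boxes. Over each box, $E_k$ is an inverse limit
of finite sums of spaces $X_{q_{\bar s}}$. So $E_k$ is a zero-dimensional
Polish space.

Let $\partial_k$ be the hereditary set of sites whose support is a proper
subset of $[k]$. Define $E'_k$ in the same way from the patterns
$q_{\bar s}\rs\partial_k$, except that $E'_1$ gets an extra factor $\Ca$. Let
$\tau_k:E_k\to E_k'$ be restriction. For $k=1$ the extra coordinate of
$\tau_1(y,z)$ is $z(\delta_1,*)$ modulo $2$.

An open $U\subseteq X_{q_{\bar s}}$ has open image in
$X_{q_{\bar s}\rs\partial_k}$, by Lemma \ref{patterns}(2). For $k=1$ it has
open image in $X_{q_{\bar s}\rs\partial_1}\times\Ca$, since $\delta_1$ is
trivial and $\partial_1\cup\{\delta_1\}$ is hereditary. By Lemma
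\ref{patterns}(4), applied to $q_{\bar s}\subseteq q_{\bar y}$ and
$\partial_k$, the map $\tau_k$ sends the basic set given by $\bar s$ and $U$
onto the open set given by $\bar s$ and this image. So $\tau_k$ is an open
surjection. Let $\Phi_k:E_k'\times\NN\to E_k$ be given by Lemma \ref{select}.

It suffices to define our maps on the Polish space
\[\Gamma=X_{Q_\emptyset}\times\operatorname{Homeo}(\Ca)\times
\prod_{k=1}^nC((\Ca)^k,\NN),\]
where the function spaces have the uniform topology. We can then compose them
with an open surjection $\NN\to\Gamma$. For $g=(z_0,H,g_1,\dots,g_n)$ let
$H_g=H$.

The \emph{block} of $\bar y\in D_k(\Ca)$ is the set of variables of
$Q_{\ran(\bar y)}$ at sites of the form $(c,\bar y)$. Thus $Q_L$ is the
disjoint union of the blocks of the tuples from $L$. We assign values to all
blocks, by induction on $k$, so that the constraints at their sites hold. The
block of $\langle\rangle$ is $Q_\emptyset$, and it receives $z_0$. Let $k\geq1$.
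The map $\iota_{\bar y}$ sends $q_{\bar y}\rs\partial_k$ into the blocks of the
proper subsequences of $\bar y$, and the rest of $q_{\bar y}$ onto the block of
$\bar y$. So $\bar y$ and the values already assigned, together with $H(y_1)$
if $k=1$, determine a point $e\in E'_k$. Put
\[\psi^k(g,\bar y)=\Phi_k(e,g_k(\bar y))\in E_k,\]
and transfer its values along $\iota_{\bar y}$. They agree with the values
already assigned, since $\tau_k\psi^k(g,\bar y)=e$. Let $\psi_L(g)$ be the
resulting valuation of $Q_L$. Clauses (1) and (2) hold by construction.

By induction, $\psi^k:\Gamma\times D_k(\Ca)\to E_k$ is continuous. Indeed, for
all $\bar y\in[\bar s]$, a variable of $q_{\bar s}$ at a site
$i\in\partial_k$ with support $u$ takes its value from one and the same
variable, at $\hat\imath$, of $\psi^{|u|}(g,\bar y_u)$, or of $z_0$ if
$u=\emptyset$. So $e$ depends continuously on $(g,\bar y)$. This gives (3).

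It remains to see that $\psi_L$ is open. It factors through the evaluation map
\[g\mapsto\bigl(z_0,\ \langle H(y):y\in L\rangle,\
\langle g_k(\bar y):1\leq k\leq n,\ \bar y\in D_k(L)\rangle\bigr).\]
This map is open, since a small change at finitely many distinct points can be
realized by a uniformly small change of $H$ or $g_k$. The rest of $\psi_L$ is a
finite composition of maps, one for each $\bar y$, in order of length. The map
for $\bar y$ replaces the coordinate $g_k(\bar y)$, and also $H(y_1)$ if $k=1$,
by the values on the block of $\bar y$. It is a pullback of the open map
$\Phi_k$, and so is open.
\end{proof}

We now copy all this into $\lambda$. Enumerate $\Ca$ without repetition as
$\{y_\eta:\eta<\omega_1\}$, and write
$y_{\bar\xi}=\langle y_{\xi_1},\dots,y_{\xi_k}\rangle$. Choose a countable
$C\prec\HH$ containing $a$, the objects of Section 2, and
$\langle P_m:m<\omega\rangle$. Let $J$ and $e_{\bar\xi}$ be given by Lemma
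\ref{copy}.

For finite $v\subseteq\omega_1$ let $L=\{y_\eta:\eta\in v\}$. Restrict $Q_L$ to
the hereditary set of sites $(c,y_{\bar\xi})$ with $\bar\xi$ increasing, and
rename each such site to $J(c,\bar\xi)$. Call the result $p_v$. The renaming is
one-to-one. For $\bar\xi$ of length $k$, its composition with
$\iota_{y_{\bar\xi}}$ agrees on $C\cap\lambda\cap N_{[k]}$ with $e_{\bar\xi'}$,
where $\bar\xi'$ is any increasing $n$-tuple beginning with $\bar\xi$. All
switch indices occurring in $Q_L$ belong to $C$. Hence the renaming preserves
all the data involved, and $p_v$ is a good pattern over $\lambda$. Let
$\Psi_v:\NN\to X_{p_v}$ be $\psi_L$ followed by the same restriction and
renaming. This map is open.

The sites of the $p_v$ are bounded in $\lambda$. This is clear if
$\cf(\lambda)>\omega_1$. If $\cf(\lambda)=\omega_1$, then
$N_\emptyset\cap\lambda$ is cofinal in $\lambda$. So some
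$\beta\in C\cap N_\emptyset\cap\lambda$ lies above the countably many $c$ that
occur in the $P_m$. As every $e_{\bar\xi}$ fixes $\beta$, it bounds the sites.

Thus $\langle p_v,\Psi_v:v\in[\omega_1]^{<\omega}\rangle$ is a candidate
satisfying (b) and (c). It is therefore the data of some site $\gamma$ above
all its sites. Put $q^+=p_\emptyset\cup\{(\gamma,*)\}$. This is a good pattern,
its space is homeomorphic to $\NN$ via the main variable of $\gamma$, and
$q^+\leq p_\emptyset=Q_\emptyset\leq q_*$. Let $U^+\subseteq X_{q^+}$ be the
preimage of $U_*$. We shall show that $(q^+,U^+)$ forces $(\ast)$.

\begin{lemma}\label{row}
Let $q\leq q^+$ be good. For all but countably many $\eta<\omega_1$ there is a
good $q'\leq q$ with $\eta\in q'(\gamma)$ such that every point of $X_q$
extends to a point of $X_{q'}$ at which $(\gamma,\eta)$ is on.
\end{lemma}

\begin{proof}
For $u\in[\omega_1]^{\leq n}$, with increasing enumeration $\bar\xi$, let $b_u$
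be the renamed block of $y_{\bar\xi}$. Different $b_u$ have disjoint sets of
sites, and $p_v$ is the union of the $b_u$ with $u\subseteq v$. Let
$w=q(\gamma)$. All but countably many $\eta$ are such that $\eta\notin w$ and
$\dom(q)\cap\dom(b_u)=\emptyset$ whenever $\eta\in u$. For such an $\eta$ put
\[q'=q\cup\{(\gamma,\eta)\}\cup
\bigcup\{b_u:\eta\in u\subseteq w\cup\{\eta\},\ |u|\leq n\}.\]
This is a pattern.

List the new blocks in order type at most $\omega$, so that $b_{u'}$ precedes
$b_u$ when $u'\subsetneq u$. Starting from
$X_q\times\{\mathrm{on},\mathrm{off}\}$, add them one at a time. When adding
$b_u$, impose the constraints at its sites and the instance $v=u$ of the
constraint at $\gamma$. The inverse limit is $X_{q'}$, since the instances with
$|v|>n$ follow from the others. Each step is an open surjection. On the clopen
set where all switches $(\gamma,\xi)$, $\xi\in u$, are on, there is exactly one
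extension. It is given by $\Psi_u(z(\gamma,*))$ and depends continuously on
$z$. On the complement, the step is a pullback of the open surjection
$X_{p_u}\to X_{p_u\setminus b_u}$. So
$X_{q'}\to X_q\times\{\mathrm{on},\mathrm{off}\}$ is an open surjection. This
gives $q'\leq q$ and the extension property.

To see that $q'$ is good, it is enough to prove $q'\leq p_v$ for finite
$v\subseteq w\cup\{\eta\}$ with $\eta\in v$, because $q$ and the $p_v$ are
good. Let $q^-$ be the restriction of $q$ to the sites below $\gamma$. As $q$
is good, $q^-\leq p_{v\setminus\{\eta\}}$. The latter is a part of $p_v$, and
the remaining sites of $p_v$ lie outside $\dom(q)$. Lemma \ref{good}(2) gives
$q^-\cup p_v\leq p_v$. Finally, $q^-\cup p_v$ is a part of $q'$.
\end{proof}

Let $G$ be generic with $(q^+,U^+)\in G$. Then $g=z_G(\gamma,*)$ is Cohen
generic over $V$. Put $H=H_g$ and
\[W=\{\eta:z_G(\gamma,\eta)\text{ is defined and on}\},\qquad
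Y=\{y_\eta:\eta\in W\},\qquad A=H[Y].\]
Well-order $A$ by the indices $\eta$.

\begin{lemma}
\begin{enumerate}
\item $A$ is non-meager in every non-empty open set.
\item Some continuous $F:D_n(A)\to\R^d$ agrees with $f$ on increasing tuples.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to prove this for $Y$. Work in $V$. Let $(q,U)\leq(q^+,U^+)$,
let $O\subseteq\Ca$ be a non-empty basic open set, and let $\dot O_k$
($k<\omega$) be names for dense open sets. By Lemma \ref{read} we may assume
that $q$ reads, for every $k$ and every non-empty basic open $O'$, the set of
conditions forcing some particular non-empty basic open subset of $O'$ to lie
in $\dot O_k$. Then
\[\bigcup\{U'\times O':O'\text{ basic open},\
(q,U')\Vdash O'\subseteq\dot O_k\}\]
is dense open in $X_q\times\Ca$ for each $k$. By the Kuratowski--Ulam theorem,
for comeager many $y$ the sections of all these sets at $y$ are dense in $X_q$.
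For such $y$, the condition $(q,X_q)$ forces $y\in\bigcap_k\dot O_k$. Choose
such a $y=y_\eta\in O$ for which Lemma \ref{row} applies, and take the
corresponding $q'$. The points of $X_{q'}$ over $U$ at which $(\gamma,\eta)$ is
on form a non-empty open set $U'$. The condition $(q',U')$ extends $(q,U)$ and
forces $y\in Y\cap O\cap\bigcap_k\dot O_k$.

(2) For $m\geq1$ and $\bar s\in D_n({}^m2)$, the pattern $q_{\bar s}$ reads
$\dot x$. Choose in $C$ a continuous function $F_{\bar s}$, on a dense
$G_\delta$ subset of $X_{q_{\bar s}}$, such that $(q_{\bar s},X_{q_{\bar s}})$
forces $\dot x=F_{\bar s}(z_G\rs q_{\bar s})$.

Let $\bar y\in D_n(Y)$ and $\bar s=\bar y|m(\bar y)$. The tuple $\bar y$ lies
in $V$. The map $\zeta_{\bar s}(\cdot,\bar y)$ is open, being
$\psi_{\ran(\bar y)}$ followed by an open restriction map. As $g$ is Cohen
generic, $\zeta_{\bar s}(g,\bar y)$ lies in the domain of $F_{\bar s}$. Define
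\[F(H(y_1),\dots,H(y_n))=F_{\bar s}(\zeta_{\bar s}(g,\bar y)),
\qquad\text{where }\bar y=\langle y_1,\dots,y_n\rangle.\]
The tuple $\bar s$ is locally constant in $\bar y$, and $H$ is a homeomorphism.
So $F$ is continuous on all of $D_n(A)$, by Lemma \ref{param}(3).

Now suppose $\bar y=y_{\bar\xi}$, where $\bar\xi$ is an increasing tuple from
$W$, and let $v=\ran(\bar\xi)$. Some good $q\in G$ has $v\subseteq q(\gamma)$.
Hence $p_v\in G$, and the constraint at $\gamma$ gives $z_G\rs p_v=\Psi_v(g)$.
Put $\alpha_k=e_{\bar\xi}(\delta_k)=J(\delta_1,\langle\xi_k\rangle)$. By Lemma
\ref{param}(2), $r_{\alpha_k}=H(y_{\xi_k})$. We have
$p_v\leq e_{\bar\xi}(q_{\bar s})$, and the restriction of $z_G$ to
$e_{\bar\xi}(q_{\bar s})$ is $\zeta_{\bar s}(g,\bar y)$ with its sites renamed
by $e_{\bar\xi}$. The embedding $e_{\bar\xi}$ fixes $\PP$ and $\dot f$.
Applying it to the defining property of $F_{\bar s}$, we get
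\[f(H(y_{\xi_1}),\dots,H(y_{\xi_n}))=f(r_{\alpha_1},\dots,r_{\alpha_n})
=F_{\bar s}(\zeta_{\bar s}(g,\bar y)),\]
as required.
\end{proof}

This proves $(\ast)$, and with it Theorem \ref{main}.

\section{Proof of Theorem \ref{lower}}

\begin{lemma}\label{kur}
For $k\geq0$ and $n\geq1$ there is $c:[\omega_{k+n-1}]^n\to\omega_k$ such that
each non-empty finite set $S$ has at most $|S|^{n-1}$ subsets of size $n$ of
any one color.
\end{lemma}

\begin{proof}
For $n=1$ let $c(\{\alpha\})=\alpha$. Given $c$ for $n$, fix injections
$h_\beta:\beta\to\omega_{k+n-1}$ for $\beta<\omega_{k+n}$. For
$u\in[\beta]^n$, give $u\cup\{\beta\}$ the color $c(h_\beta[u])$. Each
$\beta\in S$ is then the maximum of at most $|S|^{n-1}$ subsets of $S$ of a
given color.
\end{proof}

Call $S_1\times\dots\times S_n$ an \emph{$l$-grid} if the $S_i$ are pairwise
disjoint sets of size $l$. If $c$ takes at most $m$ values on an $l$-grid, then
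$l^n\leq m(nl)^{n-1}$. For fixed $m$ this fails when $l$ is large.

\medskip
\noindent{\it Proof of (1).}
Lemma \ref{kur}, with $k=1$, gives such a coloring $c:[\R]^n\to\omega_1$. Let
$\mathrm{WO}\subseteq\R$ be the coanalytic set of codes for well-orderings of
$\omega$, and choose $w_\xi\in\mathrm{WO}$ of type $\omega+\xi$ for each
$\xi<\omega_1$. For one-to-one $\bar x$ let $f(\bar x)=w_{c(\ran(\bar x))}$,
and let $f$ be $0$ elsewhere. Suppose that $A$ is non-meager and that Borel
functions $f_1,\dots,f_m$ cover $f$ on $D_n(A)$. Extend them to Borel functions
on $\R^n$. Fix an interval $I$ such that $A$ is non-meager in all its
subintervals.

Each $f_j^{-1}[\mathrm{WO}]$ has the Baire property, so it is the union of a
Borel set and a meager set. The image of the Borel set is an analytic subset of
$\mathrm{WO}$, and by the boundedness theorem its order types are bounded in
$\omega_1$. Hence there is $\xi^*<\omega_1$ such that, outside a meager set, no
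$f_j$ takes a value $w_\xi$ with $\xi\geq\xi^*$.

Start with an open box in $I^n$ with pairwise disjoint sides and shrink it once
for each $j$. We obtain a box $B=I_1\times\dots\times I_n$ such that, for each
$j$, either all the sets $f_j^{-1}(w_\xi)$ with $\xi<\xi^*$ are meager in $B$,
or one of them is comeager in $B$. So there is a set $B'$, comeager in $B$,
such that $c$ takes at most $m$ values on $B'\cap A^n$.

For each $l$, comeager many points of $I_1^l\times\dots\times I_n^l$ enumerate
the sides of an $l$-grid contained in $B'$. Applying the Kuratowski--Ulam
theorem one coordinate at a time, we find such a point with all its coordinates
in $A$. For large $l$ this is a contradiction.

\medskip
\noindent{\it Proof of (2).}
Lemma \ref{kur}, with $k=0$, gives $c:[\R]^n\to\omega$. Let
$f(\bar x)=c(\ran(\bar x))$ on one-to-one tuples, and let $f$ be $0$ elsewhere.
Suppose that finitely many continuous functions cover $f$ on $D_n(A)$, with $A$
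uncountable. Take $\bar x\in D_n(A)$ whose entries are not isolated in $A$. The
functions are bounded near $\bar x$. So $c$ takes finitely many values on a
product of pairwise disjoint infinite sets, which is impossible.

\medskip
\noindent{\it Proof of (3).}
Fix a well-ordering of $\R$ and number the permutations of $[n]$ from $1$ to
$n!$. For one-to-one $\bar x$, let $f(\bar x)$ be the number of the permutation
that puts $\bar x$ in increasing order, and let $f$ be $0$ elsewhere. An
uncountable $A$ has a subset $A'$ of order type $\omega_1$ all of whose
non-empty relatively open subsets are uncountable. Fix $\bar x\in D_n(A')$.
Each of the $n!$ values is taken by $f$ at tuples from $A'$ arbitrarily close
to $\bar x$. If continuous functions $f_1,\dots,f_m$ cover $f$ on $D_n(A)$,
then each of these values equals some $f_j(\bar x)$. Hence $m\geq n!$. \qed

\end{document}
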